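\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\rgen}{r_{\mathrm{gen}}}
\newcommand{\rmax}{r_{\mathrm{max}}}
\newcommand{\ap}{\mathbin{\lrcorner}}
\newcommand{\defining}[1]{\textbf{#1}}
\DeclareMathOperator{\rank}{rank}

\title{Forms of high rank by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14N07. Secondary: 15A69}
\keywords{Waring rank}

\begin{document}

\begin{abstract}
Buczy\'nski and Teitler found forms of every odd degree $d\geq 3$ whose Waring rank exceeds that of all monomials, in $3$ variables, or the generic rank, in $4$ variables. We give a short proof of their lower bound, in any number $n\geq3$ of variables, from a single application of Sylvester's rank inequality. In $3$ variables we obtain explicit examples and determine their rank.
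\end{abstract}

\maketitle

\section{Introduction}

The \defining{Waring rank} $r(F)$ of a complex form $F$ of degree $d$ is the number of terms in a shortest expression $F=\ell_1^d+\dots+\ell_r^d$ with the $\ell_i$ linear. Scalar coefficients can be absorbed into the $\ell_i$, so for instance
\[
  6xz^2=(x+z)^3+(x-z)^3-2x^3
\]
gives $r(xz^2)\leq 3$. Among forms of degree $d$ in $n$ variables, let $\rmax(n,d)$ be the largest rank that occurs, and let $\rgen(n,d)$ be the \defining{generic rank}, the one taken on a dense open set.

There are two natural benchmarks for $\rmax(n,d)$. The first is the generic rank, which was determined by Alexander and Hirschowitz \cite{AH}. For $n=4$ and odd $d\geq3$ their theorem reads $\rgen(4,d)=\lceil\frac14\binom{d+3}{3}\rceil$. The second comes from monomials. Carlini, Catalisano, and Geramita \cite{CCG} proved that
\begin{equation}\label{eq:monomials}
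  r(x_1^{a_1}\dotsm x_m^{a_m})=(a_2+1)\dotsm(a_m+1)
  \qquad\text{for } 1\leq a_1\leq\dots\leq a_m,
\end{equation}
so the largest rank of a ternary monomial of odd degree $d$ is $((d+1)/2)^2$. Buczy\'nski and Teitler \cite{BT} went past both benchmarks.

\begin{theorem}[{\cite[Theorem 1]{BT}}]\label{thm:three}
For every odd $d\geq3$ we have $\rmax(3,d)>((d+1)/2)^2$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 2]{BT}}]\label{thm:four}
For every odd $d\geq3$ we have $\rmax(4,d)>\rgen(4,d)$.
\end{theorem}

Both are cases of a bound for all $n\geq3$ \cite[Theorem 17]{BT}, which appears below as Theorem~\ref{thm:main}. The proof in \cite{BT} uses the Apolarity Lemma, two estimates for the degree of an apolar scheme, the Hilbert function of a general sum of powers, and a computation of the whole Hilbert function of the form under study. It raises the lower bound in stages, running the argument again after removing a summand, and it ends with a general position argument. De Paris \cite{DPeven} later used the same two estimates to surpass ternary monomials in even degree.

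Our proof needs only the rank of one linear map in the middle degree. General position is replaced by an explicit condition on one linear form. This also repairs a step of \cite{BT} that fails for $n=3$; see Remark~\ref{rem:general}.

We take from \cite{BT} the shape $xG+K$ of the examples, the choice of $G$, and the plan of separating the summands that involve $x$ from the others. That separation also underlies \cite{CCG} and \cite{CCCGW}. Sylvester's inequality has been used before to bound symmetric rank, notably by Wang and Seigal \cite{WS}, and Proposition~\ref{prop:sylvester} is their argument applied to a derivative of the form. A similar dimension count occurs in M\"oller's bounds for cubature formulas \cite{Moller}. Our contribution is the observation that this inequality, together with condition (b) of Lemma~\ref{lem:construction}, yields the entire theorem.

\section{Preliminaries}

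Throughout, $n\geq3$ and $d=2k+1\geq3$. Let $S=\C[x,y_1,\dots,y_{n-1}]$, and let $T=\C[\alpha,\beta_1,\dots,\beta_{n-1}]$ act on $S$ by differentiation, with $\alpha=\partial/\partial x$ and $\beta_i=\partial/\partial y_i$. The action is written $\Theta\ap F$. Put $S'=\C[y_1,\dots,y_{n-1}]$ and $T'=\C[\beta_1,\dots,\beta_{n-1}]$. Subscripts on these rings indicate degree.

For $\Theta\in T_j$ and $\ell\in S_1$, let $\Theta(\ell)$ be the value of $\Theta$ at the coefficient vector of $\ell$. Then
\begin{equation}\label{eq:power}
  \Theta\ap\ell^e=\frac{e!}{(e-j)!}\,\Theta(\ell)\,\ell^{e-j}\qquad(e\geq j).
\end{equation}
The action makes $T_j$ dual to $S_j$, and $T'_j$ dual to $S'_j$. By \eqref{eq:power}, $\Theta\in T_j$ annihilates $\ell^j$ exactly when $\Theta(\ell)=0$. In particular the $j$th powers of elements of $S'_1$ span $S'_j$. Also, a nonzero $\Theta\in T'_j$ maps $S'_{j+1}$ onto $S'_1$, since the transposed map is multiplication by $\Theta$, which is injective.

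For linear maps $A\colon U\to\C^a$ and $B\colon\C^a\to V$, the kernel of $B$ has dimension $a-\rank B$. This gives \defining{Sylvester's inequality}, $a\geq\rank A+\rank B-\rank BA$.

\begin{proposition}\label{prop:sylvester}
Let $E=\ell_1^d+\dots+\ell_a^d$, where $\alpha(\ell_i)\neq0$ for all $i$. Let $I\subseteq T_k$ be the space of forms of degree $k$ that vanish at every $\ell_i$. Then
\[
  a\geq 2(\dim T_k-\dim I)-\dim\bigl(T_k\ap(\alpha\ap E)\bigr).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:power}, the map $T_k\to S_k$, $\Theta\mapsto\Theta\ap(\alpha\ap E)$, is the composite $BA$, where
\[
  A(\Theta)=\bigl(\Theta(\ell_1),\dots,\Theta(\ell_a)\bigr),
  \qquad
  B(c_1,\dots,c_a)=\frac{d!}{k!}\sum_i c_i\,\alpha(\ell_i)\,\ell_i^k.
\]
The kernel of $A$ is $I$. The image of $B$ is the span of the $\ell_i^k$, whose annihilator is $I$. So $A$ and $B$ both have rank $\dim T_k-\dim I$, and Sylvester's inequality applies.
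\end{proof}

\section{Forms of high rank}

The number to be exceeded is
\[
  N=\dim T_k+\dim T_{k-1}=\binom{n+k-1}{n-1}+\binom{n+k-2}{n-1}.
\]
In \cite{BT} it is described as the apolar length of a general form of degree $d-1$ in $n-1$ variables, that is, the dimension of the space of its derivatives of all orders.

\begin{lemma}\label{lem:construction}
There are $G\in S'_{2k}$, $K\in S'_{2k+1}$, and $0\neq\Psi\in T'_k$ such that
\begin{enumerate}
\item[(a)] the elements of $T'_k$ that annihilate $G$ are exactly the scalar multiples of $\Psi$;
\item[(b)] the linear form $p=\Psi^2\ap K$ is nonzero, and $\Psi(p)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $p_0,\dots,p_s\in S'_1$ whose $k$th powers are a basis of $S'_k$; here $s\geq1$ because $n\geq3$. Let $\Psi$ span the annihilator in $T'_k$ of $p_1^k,\dots,p_s^k$, and set $G=p_1^{2k}+\dots+p_s^{2k}$. By \eqref{eq:power}, $\psi\in T'_k$ annihilates $G$ if and only if $\psi(p_1)=\dots=\psi(p_s)=0$, which gives (a). For (b), take any $K$ with $\Psi^2\ap K=p_1$.
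\end{proof}

\begin{theorem}\label{thm:main}
Let $n\geq3$ and $d=2k+1\geq3$. If $G$, $K$, $\Psi$ satisfy \textup{(a)} and \textup{(b)}, then $r(xG+K)>N$. Consequently
\[
  \rmax(n,d)>\binom{n+k-1}{n-1}+\binom{n+k-2}{n-1}.
\]
\end{theorem}

\begin{proof}
Suppose that
\[
  xG+K=\ell_1^d+\dots+\ell_a^d+v_1^d+\dots+v_b^d,\qquad a+b\leq N,
\]
where $\alpha(\ell_i)\neq0$ and $v_j\in S'_1$. Define $E$ and $I$ from the $\ell_i$ as in Proposition~\ref{prop:sylvester}. Then $\alpha\ap E=G$. Since $\alpha\ap G=0$, condition (a) shows that $T_k\ap G$ has dimension $\dim T'_k-1=\dim T_k-\dim T_{k-1}-1$. The proposition therefore gives
\begin{equation}\label{eq:count}
  a\geq N+1-2\dim I.
\end{equation}
In particular $I\neq0$.

By \eqref{eq:power}, every element of $I$ annihilates $E$, and hence $G$. By (a), it is thus congruent modulo $\alpha$ to a scalar multiple of $\Psi$. Moreover, no nonzero element of $I$ is divisible by $\alpha$. Indeed, if $\alpha^m\Phi\in I$ with $m\geq1$ and $\alpha\nmid\Phi$, then $\Phi$ vanishes at every $\ell_i$, so $\beta_1^m\Phi$ and $\beta_2^m\Phi$ lie in $I$; but these two forms are linearly independent modulo $\alpha$. It follows that $I$ is spanned by a single form $\Theta\equiv\Psi\pmod\alpha$.

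Now \eqref{eq:count} gives $a\geq N-1$, so $b\leq1$. Thus $E=xG+K-v^d$ for some $v\in S'_1$, possibly zero. The form $\Psi\ap E=\Psi\ap(K-v^d)$ lies in $S'$, where $\Theta$ acts as $\Psi$ does. Hence
\[
  0=\Theta\Psi\ap E=\Psi^2\ap(K-v^d)=p-d!\,\Psi(v)^2\,v.
\]
As $p\neq0$, we find that $\Psi(v)\neq0$ and that $p$ is a nonzero multiple of $v$. Then $\Psi(p)\neq0$, contrary to (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
For $n=3$ we have $N=\binom{k+2}{2}+\binom{k+1}{2}=(k+1)^2=((d+1)/2)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
For $n=4$ we have
\[
  N=\binom{k+3}{3}+\binom{k+2}{3}=\frac{(k+1)(k+2)(2k+3)}{6}=\frac14\binom{d+3}{3}=\rgen(4,d).\qedhere
\]
\end{proof}

This completes the proofs of the main results. In $3$ variables, conditions (a) and (b) can be checked by inspection.

\begin{example}\label{ex:ternary}
Use variables $x,y,z$ with dual variables $\alpha,\beta,\gamma$, and take $G=y^{k-1}z^{k+1}$ and $\Psi=\beta^k$. The monomial $\beta^k$ annihilates $G$, and the other monomials of $T'_k$ send $G$ to nonzero multiples of distinct monomials. So (a) holds. Condition (b) says that $\beta^{2k}\ap K$ is a nonzero multiple of $z$, which is true for $K=(y+z)^d-y^d$ and for $K=y^{2k}z$.

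By \eqref{eq:monomials}, $r(xG)=k(k+2)=(k+1)^2-1$. For the first choice of $K$ the lower bound of Theorem~\ref{thm:main} is therefore attained:
\[
  r\bigl(xy^{k-1}z^{k+1}+(y+z)^d-y^d\bigr)=(k+1)^2+1.
\]
The second choice gives $r(xy^{k-1}z^{k+1}+y^{2k}z)\geq(k+1)^2+1$. These forms are odd-degree counterparts of the examples in \cite{DPeven}. Every ternary quintic has rank at most $10$ \cite{DPquintic}, so the case $k=2$ recovers the equality $r(xyz^3+y^4z)=10$ of \cite[Theorem 18]{BT}.
\end{example}

\begin{remark}\label{rem:general}
The proof of \cite[Theorem 17]{BT} requires $\Psi\ap(K-v^d)\notin T_{k-1}\ap G$ for all $v\in S'_1$, and takes $K$ general to ensure this. The dimension count there uses $n-2$, the dimension of the Veronese variety, although the forms $K-v^d$ make up a family of dimension $n-1$. This is harmless for $n\geq4$, but not for $n=3$. In that case $T_{k-1}\ap G$ is the whole kernel of $\Psi\colon S'_{k+1}\to S'_1$, both spaces having dimension $k$. The requirement then says that $\Psi^2\ap K\neq d!\,\Psi(v)^2v$ for all $v$. This is equivalent to (b), which a general $K$ does not satisfy. For instance, let $d=3$ and $G=z^2$. Completing the cube writes a general $K$ as $u^3+wz^2$ with $u,w\in S'_1$, and then $xG+K=(x+w)z^2+u^3$ has rank at most $4=N$. The statements of \cite{BT} are unaffected, as Theorem~\ref{thm:main} shows.
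\end{remark}

\end{document}
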